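\documentclass[leqno,11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
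\DeclareMathOperator{\Kos}{Kos}

\title{Generators of the normalization and algebraic torus actions of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\paragraph{Abstract}
Langlois described the normalization of a multigraded affine algebra of complexity one, weight by weight, by means of a polyhedral divisor. We strengthen his theorem by locating the generators and all the syzygies of the normalization. Their weights lie in the sum of a zonotope and of an explicit Newton region, and this bound is sharp. We deduce a sharp normality test for homogeneous ideals on every affine $\mathbb T$-variety of complexity one. In higher complexity no bound of the same kind exists, but in characteristic zero the normalization is the endomorphism ring of an explicit module generated in the zonotope.
\par}

\section*{\centerline{Introduction}}

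This article is concerned with finding generators for the normalization of a multigraded affine algebra.

The model is the monomial case. Let $m_1,\ldots,m_r$ generate the lattice $M=\ZZ^n$, and let $\omega$ be the cone that they span. The normalization of $B=\kk[\chi^{m_1},\ldots,\chi^{m_r}]$ is $\kk[\omega\cap M]$, see [Ho]. This description involves infinitely many weights, and a second classical fact makes it finite. Consider the zonotope
\[
Z=\{\lambda_1m_1+\cdots+\lambda_rm_r\mid 0\le\lambda_i\le1\},
\]
and let $Z_j\subset Z$ be the set of such sums with at most $j$ nonzero coefficients. By the proof of Gordan's lemma, the normalization is generated as a $B$-module by the monomials with exponent in $Z_n$.

In complexity one we have a regular curve $C$ and an algebra
\[
B=\kk[C][f_1\chi^{m_1},\ldots,f_r\chi^{m_r}]\subset\kk(C)[M]
\]
with $B_0=\kk[C]$ and with the same field of fractions as $\kk(C)[M]$. Langlois [La1, Theorem 2.4] proved the analogue of the first fact, extending results of Flenner and Zaidenberg on surfaces [FZ]. Namely, the normalization is
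\[
\bar B=A[C,\D]=\bigoplus_{m\in\omega\cap M}H^0(C,\OO_C(\lfloor\D(m)\rfloor))\chi^m,
\]
where $\D$ is the polyhedral divisor, in the sense of [AH], with coefficients
\[
\Delta_z=\{v\mid\langle m_i,v\rangle\ge-\nu_z(f_i),\ i=1,\ldots,r\},\qquad z\in C.
\]
He later extended this to arbitrary fields and to Dedekind base rings [La2]. The theorem does not say which weights are needed to generate $\bar B$, and the method proposed in [La1] for finding generators starts with a guess.

Ilten and S\"u\ss\ [IS, Section 5] gave a finite set of generating weights for $A[C,\D]$, made of sums of multiples of the Hilbert basis elements of the cones on which $\D$ is linear. Ilten and Kastner [IK] gave an algorithm in any complexity. See also [IM] for $C=\mathbb P^1$, and [O'D], [VZ] for section rings in the case $n=1$. Our aim is the sharp analogue of the second fact above.

The difficulty lies in the elliptic case, that is, when $C$ is projective, say of genus $g$. Let $q_z$ be the largest denominator of a vertex of $\Delta_z$, and put
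\[
q=\max_z q_z,\qquad \kappa=2g-2+\sum_{z\in C}\Bigl(1-\frac1{q_z}\Bigr)\deg z .
\]
Assume for this introduction that $\omega$ is strongly convex. Call a real vector $w\in\omega$ \emph{minimal} if $\deg\D(w')<\deg\D(w)$ whenever $w'\ne w$ and $w',w-w'\in\omega$. The \emph{Newton region} is
\[
\Gamma=\{w\in\omega\mid w\text{ is minimal and }\deg\D(w)\le\kappa\}.
\]
Our main result is the following (see Theorems 2.3 and 3.3).

\begin{theorem*}
Let $C$ be projective over an arbitrary field, and assume that $\kappa\ge0$. Then $\bar B=A[C,\D]$ is generated as a $B$-module by its homogeneous elements with weight in
\[
Z_{n+1}+\Gamma\ \subset\ Z_{n+1}+q\kappa\,Z_n .
\]
All its syzygies, over the polynomial ring in the given generators, have weights in $Z+\Gamma$. If $\kappa<0$, both assertions hold with the summand $\Gamma$ omitted.
\end{theorem*}

The proof does not use the theorem of Langlois, which it recovers. In every rank and every positive genus there is a finite extension, covered by the same theorem, for which the highest point of $Z_{n+1}+\Gamma$ is the weight of an indispensable generator (Example 2.5). Moreover, for any polyhedral divisor, every rational direction of $\Gamma$ is asymptotically needed on suitable double covers of $C$ (Proposition 2.6). Both constructions give normalizations after raising the rank by one (Remark 2.7).

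The second theorem stated in the introduction of [La1] extends a criterion of Reid, Roberts and Vitulli [RRV]. It says that an ideal of a polynomial ring in $d$ variables, homogeneous for a certain non-elliptic grading of complexity one, is normal if its first $d-1$ powers are integrally closed. By applying our result to Rees algebras we treat all affine $\mathbb T$-varieties of complexity one (see Theorem 4.2 and Example 4.3).

\begin{theorem*}
Let $I$ be a nonzero homogeneous ideal in a normal multigraded affine domain of complexity one and dimension $d$. Let $C,\kappa,\Gamma$ be attached to its Rees algebra. Put $e_0=d-1$ if $C$ is affine or $\kappa<0$. Otherwise put $e_0=d+\gamma$, where $\gamma$ is the integer part of the largest Rees degree of a point of $\Gamma$. Then $I$ is normal if and only if $I,I^2,\ldots,I^{e_0}$ are integrally closed. For $d=3$, every value $e_0\ge2$ occurs for an ideal whose first power that is not integrally closed is $I^{e_0}$.
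\end{theorem*}

The main theorem bounds the weights of the generators in terms of the $m_i$ and of an open curve on which the $f_i$ are invertible. It is natural to ask for such a bound in arbitrary complexity. It does not exist, already in complexity two (Example 5.4). We show instead that in any complexity, over an algebraically closed field of characteristic zero, $\bar B$ is the endomorphism ring of an explicit module whose generators and Koszul homology have weights in $Z$ itself (Theorem 5.3). We do not obtain a bound for the generators of $\bar B$ in that generality.

Several ingredients come from earlier work. The number $\kappa$ is the degree of the orbifold canonical divisor that appears in [Wa] and [LS]. Taking global sections of an exact Koszul complex is the method of Castelnuovo--Mumford regularity and of Skoda complexes [Laz, 1.8 and 9.6]. Zonotopes govern the toric resolutions of [HHL] and [BE], and the use of Koszul complexes to move a weight into a zonotope, as in the proof of Theorem 5.3, follows [SV].

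Section 1 relates the polyhedral divisor to linear programming. Section 2 contains the bound for generators and its sharpness, and Section 3 the bound for syzygies. Normal ideals are treated in Section 4, and higher complexity in Section 5.

\medskip
Unless otherwise stated, $\kk$ is an arbitrary field. In the examples it is algebraically closed of characteristic different from $2$.

\section{Polyhedral divisors and linear programming}

We fix notation in any complexity, since it will be used again in Section 5.

\begin{para}\label{setup}
Let $M$ and $N$ be dual lattices of rank $n$. Let $Y$ be a normal variety of positive dimension, projective over a finitely generated $\kk$-algebra $R=H^0(Y,\OO_Y)$, and put $K=\kk(Y)$. We consider
\[
B=R[x_1,\ldots,x_r]\subset K[M],\qquad x_i=f_i\chi^{m_i},\quad f_i\in K^\star .
\]
We always assume that $B_0=R$ and that $\Frac K[M]$ is algebraic over $\Frac B$. We denote by $A$ the integral closure of $B$ in $K[M]$. It is the normalization of $B$ when the two fields of fractions coincide. Every faithfully $M$-graded affine domain takes this form once its degree zero part is replaced by its integral closure in the field of degree zero fractions; compare [La1, 2.1].

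The $m_i$ span a cone $\omega\subset M_\RR$ of dimension $n$. Put $\ell=\omega\cap(-\omega)$, and number the generators so that $m_i\notin\ell$ exactly for $i\le s$. Fix $v_0\in N$ which vanishes on $\ell$ and is positive on $m_1,\ldots,m_s$. For $\lambda\in\RR^r$ write
\[
p(\lambda)=\sum_i\lambda_im_i,\qquad \dv f^\lambda=\sum_i\lambda_i\dv f_i .
\]
Let $Z=p([0,1]^r)$ and $Z^\circ=p([0,1)^r)$. We obtain $Z_j$ and $Z_j^\circ$ by allowing only vectors $\lambda$ with at most $j$ nonzero coordinates.

For $w\in\omega$, let $Q_w=\{\lambda\in\RR^r_{\ge0}\mid p(\lambda)=w\}$. A vertex of this polyhedron has at most $n$ nonzero coordinates, and a point on an edge has at most $n+1$.
\end{para}

\begin{para}\label{divisor}
For a prime divisor $E\subset Y$ and $w\in\omega$, put
\[
\Delta_E=\{v\in N_\RR\mid\langle m_i,v\rangle\ge-\nu_E(f_i)\text{ for all }i\},\qquad
h_E(w)=\min_{v\in\Delta_E}\langle w,v\rangle,
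\]
and $\D(w)=\sum_Eh_E(w)\,E$. Monomials of weight zero in the $x_i$ are regular on $Y$, so $\Delta_E$ is nonempty by Farkas' lemma. Only finitely many distinct polyhedra occur. The map $\D$ is continuous, positively homogeneous and superadditive.

Let $\lambda\in Q_w$, and let $v$ be a vertex of $\Delta_E$ that minimizes $w$. The coefficient of $E$ in $\D(w)+\dv f^\lambda$ is
\begin{equation}\label{slack}
\sum_i\lambda_i\bigl(\langle m_i,v\rangle+\nu_E(f_i)\bigr),
\end{equation}
a sum of nonnegative terms. We say that $\lambda$ is \emph{optimal at $E$} if this sum is zero. By linear programming duality, the optimal points are those that minimize $\sum\lambda_i\nu_E(f_i)$ on $Q_w$, and some vertex of $Q_w$ is optimal. Superadditivity and \eqref{slack} give
\begin{equation}\label{mono}
\D(w+p(\lambda))\ge\D(w)-\dv f^\lambda\qquad(w\in\omega,\ \lambda\in\RR_{\ge0}^r).
\end{equation}

We abbreviate $H^j(Y,\OO_Y(\lfloor G\rfloor))$ to $H^j(G)$, and put
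\[
A[Y,\D]=\bigoplus_{m\in\omega\cap M}H^0(\D(m))\chi^m .
\]
This is the set of elements of $K[M]$ on which all the valuations $\sum a_m\chi^m\mapsto\min_m(\nu_E(a_m)+\langle m,v\rangle)$, for $E\subset Y$ and $v\in\Delta_E$, are nonnegative. It contains $B$, and therefore $A\subset A[Y,\D]$.
\end{para}

\begin{definition}
An index $i$ is \emph{active for $w\in\omega$ at $E$} if $w-tm_i\in\omega$ for some $t>0$, and if $\langle m_i,v\rangle=-\nu_E(f_i)$ for every vertex $v$ of $\Delta_E$ that minimizes $w$.
\end{definition}

\begin{lemma}\label{active}
Let $w\in\omega$.
\begin{enumerate}
\item[\rm(i)] If $\lambda\in Q_w$ is optimal at $E$ and $\lambda_i>0$, then $i$ is active for $w$ at $E$.
\item[\rm(ii)] There is a neighbourhood $U$ of $w$ in $M_\RR$ with the following property. Let $i$ be active for $w$ at some $E$, and let $w'$ and $w''=w'+tm_i$ lie in $U$. Then $w'$ belongs to $\omega$, or to its interior, if and only if $w''$ does. If they belong to $\omega$, then $h_E(w'')=h_E(w')-t\nu_E(f_i)$.
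\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from \eqref{slack}. Near $w$, the cone $\omega$ is defined by the facet inequalities that vanish at $w$. These vanish at $m_i$, because $m_i$ and $w-tm_i$ lie in $\omega$ for some $t>0$. Near $w$, the minimum defining $h_E$ is attained at one of the vertices that minimize $w$, and on all of these $m_i$ takes the value $-\nu_E(f_i)$. As there are only finitely many polyhedra, one neighbourhood serves for all $E$.
\end{proof}

\section{Generators of the normalization in complexity one}

In this section $Y=C$ is a regular curve. It is either affine or projective.

\begin{notation}\label{kappa}
Suppose that $C$ is projective. Then $R$ is a field, over which we compute degrees and the genus $g=\dim H^1(C,\OO_C)$. For $i>s$ the element $x_i$ divides a monomial of weight zero in $x_{s+1},\ldots,x_r$, so it is a unit of $B$.

Let $q_z$ be the largest order in $N_\QQ/N$ of a vertex of $\Delta_z$. Put
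\[
q=\max_zq_z,\qquad\Theta=\sum_z\Bigl(1-\frac1{q_z}\Bigr)z,\qquad\kappa=2g-2+\deg\Theta,\qquad\delta(w)=\deg\D(w).
\]
For $m\in\omega\cap M$, the fractional part of $h_z(m)$ is at most $1-1/q_z$. Hence
\begin{equation}\label{round}
\lfloor\D(m)\rfloor=\lceil\D(m)-\Theta\rceil,\qquad\text{and}\qquad\deg\lfloor\D(m)\rfloor>2g-2\ \text{ if }\ \delta(m)>\kappa .
\end{equation}
The function $\delta$ is concave and piecewise linear. By \eqref{mono} it satisfies $\delta(w+w')\ge\delta(w)\ge0$ for $w,w'\in\omega$. In particular it is invariant under translation by $\ell$.

We say that $w\in\omega$ is \emph{minimal} if $\delta(w')<\delta(w)$ for all $w'\in\omega$ such that $w-w'\in\omega\setminus\ell$. The set of minimal vectors is stable under nonnegative scaling and under translation by $\ell$. For $\kappa\ge0$ we put
\[
\Gamma=\{w\in\omega\mid w\text{ is minimal and }\delta(w)\le\kappa\}.
\]
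\end{notation}

\begin{lemma}\label{minimal}
Suppose that $C$ is projective.
\begin{enumerate}
\item[\rm(i)] A vector $w\in\omega$ is not minimal if and only if some $i\le s$ is active for $w$ at every point of $C$.
\item[\rm(ii)] For every $w\in\omega$ there is a minimal $w'$ with $w-w'\in\omega$ and $\delta(w')=\delta(w)$.
\item[\rm(iii)] If $w$ is minimal and $\lambda\in Q_w$, then $\lambda_i\le q\,\delta(w)$ for all $i\le s$. In particular $\Gamma\subset q\kappa Z_n+\ell$ when $\kappa\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $w$ is not minimal, then by monotonicity of $\delta$ there are $i\le s$ and $t>0$ with $w-tm_i\in\omega$ and $\delta(w-tm_i)=\delta(w)$. Comparing degrees in \eqref{mono} gives $\D(w)=\D(w-tm_i)-t\dv f_i$. Take a point of $Q_{w-tm_i}$ that is optimal at $z$, and add $t$ to its $i$-th coordinate. We get a point of $Q_w$ optimal at $z$, so $i$ is active at $z$. Conversely, if $i\le s$ is active at every point, Lemma \ref{active}(ii) gives $\delta(w-tm_i)=\delta(w)$ for small $t>0$.

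(ii) The set of $w'\in\omega\cap(w-\omega)$ with $\delta(w')\ge\delta(w)$ is a nonempty polyhedron on which $v_0$ is nonnegative and $\delta$ equals $\delta(w)$. Any point of it that minimizes $v_0$ is minimal.

(iii) Let $i\le s$ and $\lambda_i>0$, so that $w-\lambda_im_i\in\omega$. By (i), there are a point $z$ and a vertex $v\in\Delta_z$ minimizing $w$ such that $\langle m_i,v\rangle+\nu_z(f_i)$ is positive. This number is at least $1/q$. By \eqref{slack}, the effective divisor $\D(w)+\dv f^\lambda$, of degree $\delta(w)$, has coefficient at least $\lambda_i/q$ at $z$. For the last assertion, take for $\lambda$ a vertex.
\end{proof}

We now come to the main theorem. Case (a) is a local version of Gordan's argument. In the other cases we use the connectedness of the graph of a polyhedron $Q_b$ in order to handle the generators two at a time.

\begin{theorem}\label{main}
Let $B$ be as in {\rm\ref{setup}}, with $Y=C$ a regular curve. Then $A=A[C,\D]$, and the $B$-module $A$ is generated by the pieces $A_m$ with $m\in W$, where
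\begin{enumerate}
\item[\rm(a)] $W=Z_n^\circ$ if $C$ is affine;
\item[\rm(b)] $W=Z_{n+1}^\circ+\ell$ if $C$ is projective and $\kappa<0$;
\item[\rm(c)] $W=Z_{n+1}+\Gamma$ if $C$ is projective and $\kappa\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $A'=A[C,\D]$. It suffices to prove the generation statement for $A'$. Indeed, $W\cap M$ is finite in case (a). In the other cases $W$ is bounded modulo $\ell$, by Lemma \ref{minimal}(iii), so $W\cap M$ is finite modulo the group generated by the weights of the units $x_{s+1},\ldots,x_r$. Each $A'_m$ is a finite $R$-module. Thus $A'$ will be finite over $B$, and hence equal to $A$.

Suppose that $C$ is affine. Let $m\in\omega\cap M$ and $z\in C$. Take a vertex $\lambda$ of $Q_m$ optimal at $z$, and put $u=\lfloor\lambda\rfloor$ and $m'=m-p(u)\in Z_n^\circ$. We have
\[
0\le\D(m')+\dv f^{\lambda-u}\le\D(m)+\dv f^\lambda,
\]
and the last divisor has coefficient zero at $z$. So $\D(m')-\dv f^u$ and $\D(m)$ agree at $z$, and the inclusion $x^uA'_{m'}\subset A'_m$ becomes an equality after localizing at $z$. Since $z$ is arbitrary, this proves (a).

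Suppose now that $C$ is projective. By induction on $\langle m,v_0\rangle$, it is enough to show that
\begin{equation}\label{goal}
A'_m=\sum_{i\le s}x_iA'_{m-m_i}\qquad\text{for all }m\in(\omega\cap M)\setminus W.
\end{equation}
Fix such an $m$, and choose a minimal $w$ with $m-w\in\omega$ and $\delta(w)=\delta(m)$.

\emph{First case: $\delta(m)\le\kappa$.} Then $w\in\Gamma$, so $m-w\notin Z_n+\ell$. A vertex $\lambda$ of $Q_{m-w}$ therefore has $\lambda_i>1$ for some $i\le s$. Thus $m-m_i\in w+\omega$, and $\delta(m-m_i)=\delta(m)$. By \eqref{mono} we get $\D(m)=\D(m-m_i)-\dv f_i$, whence $A'_m=x_iA'_{m-m_i}$.

\emph{Second case: $\delta(m)>\kappa$.} We claim that $m=a+b$ with $a,b\in\omega$ and
\begin{equation}\label{split}
\delta(a)>\kappa,\qquad b\notin Z_{n+1}^\circ+\ell,\qquad\D(m)=\D(a)+\D(b).
\end{equation}
If $\kappa<0$, take $a=0$. If $\kappa\ge0$, put $\theta_0=\kappa/\delta(m)<1$. Then $\theta_0w\in\Gamma$, so $m-\theta_0w$ lies outside the closed set $Z_{n+1}+\ell$. Take $a=\theta w$, with $\theta<1$ slightly larger than $\theta_0$. The first two conditions hold. Since $b\in(1-\theta)w+\omega$, we have $\delta(a)+\delta(b)\ge\delta(m)$, and the third follows from superadditivity.

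Let $\Sigma$ be the union of the vertices and edges of $Q_b$. It is connected. By the second condition in \eqref{split}, it is covered by the closed sets
\[
\Sigma_i=\{\lambda\in\Sigma\mid\lambda_i\ge1\},\qquad i\le s.
\]
So we may renumber $x_1,\ldots,x_s$ in such a way that the nonempty ones are $\Sigma_1,\ldots,\Sigma_k$, and that each $\Sigma_j$ with $2\le j\le k$ meets an earlier one. For $i\le k$ we have $m-m_i\in a+\omega$. Put
\[
L=\lfloor\D(m)\rfloor,\qquad L_i=\lfloor\D(m-m_i)\rfloor-\dv f_i\le L .
\]
Then $A'_m=H^0(L)\chi^m$ and $x_iA'_{m-m_i}=H^0(L_i)\chi^m$.

We have $L=\max(L_1,\ldots,L_k)$. Indeed, given $z$, take a vertex $\lambda$ of $Q_b$ optimal at $z$, and $i\le k$ with $\lambda_i\ge1$. Apply \eqref{mono} to $a$ and to the vector obtained from $\lambda$ by lowering $\lambda_i$ by $1$. We get
\[
h_z(m-m_i)\ge h_z(a)+h_z(b)+\nu_z(f_i)=h_z(m)+\nu_z(f_i),
\]
so $L_i$ and $L$ agree at $z$.

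Put $F_j=\max(L_1,\ldots,L_j)$. For $2\le j\le k$, choose $i<j$ such that $\Sigma_i$ meets $\Sigma_j$. Then $m-m_i-m_j\in a+\omega$, so $\delta(m-m_i-m_j)>\kappa$. By \eqref{mono},
\[
\min(F_{j-1},L_j)\ge\min(L_i,L_j)\ge\lfloor\D(m-m_i-m_j)\rfloor-\dv(f_if_j).
\]
The last divisor has degree greater than $2g-2$ by \eqref{round}. Hence $H^1(\min(F_{j-1},L_j))=0$. The exact sequence
\[
0\to\OO_C(\min(F_{j-1},L_j))\to\OO_C(F_{j-1})\oplus\OO_C(L_j)\to\OO_C(F_j)\to0
\]
now gives $H^0(F_j)=H^0(F_{j-1})+H^0(L_j)$. By induction $H^0(L)=\sum_{i\le k}H^0(L_i)$, which proves \eqref{goal}.
\end{proof}

In particular, to decide whether $B=A$ it suffices to compare $B_m$ with $H^0(\D(m))\chi^m$ for $m\in W$. The next bound is weaker, but does not involve the orders of the zeros and poles of the $f_i$.

\begin{corollary}\label{uniform}
Suppose that $C$ is projective. Let $\sigma$ be the degree of a reduced divisor outside which all $f_i$ are invertible, and let $\mu$ be the largest absolute value of an $n\times n$ minor of the matrix $(m_1,\ldots,m_r)$. Then $A$ is generated over $B$ in weights belonging to
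\[
Z_{n+1}+\mu\max(0,2g-2+\sigma)\,Z_n+\ell .
\]
\end{corollary}

\begin{proof}
We have $\deg\Theta\le\sigma$, and $q\le\mu$ by Cramer's rule. Apply Theorem \ref{main} and Lemma \ref{minimal}(iii).
\end{proof}

We turn to sharpness. We say that a weight $m$ is \emph{needed} if $A_m\ne\sum_{i\le s}x_iA_{m-m_i}$.

\begin{example}\label{sharp}
Let $n,g\ge1$. Let $C$ be the projective curve $y^2=F(\phi)$, where $F$ is squarefree of degree $2g+2$ and $F(0)\ne0$. Let $M$ be generated by $m_0,\ldots,m_n$ with the single relation $nm_0=m_1+\cdots+m_n$. Put $x_i=\chi^{m_i}$ for $0\le i<n$ and $x_n=\phi\chi^{m_n}$. Then $B=\kk[x_0,\ldots,x_n]$ is a polynomial ring. The square of $\zeta=y\,x_0^{n(g+1)}$ is the squarefree polynomial
\[
x_0^{n(2g+2)}F(x_1\cdots x_n/x_0^n).
\]
Hence $A=B\oplus B\zeta$, and the weight $n(g+1)m_0$ is needed.

Let $v_1,\ldots,v_n$ be the basis of $N_\QQ$ dual to $m_1,\ldots,m_n$. At the two zeros of $\phi$ the vertices of $\Delta_z$ are the lattice points $v_i-v_n$, $1\le i\le n$. At the two poles the only vertex is $v_n$, which has order $n$ in $N_\QQ/N$. Therefore
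\[
\kappa=2g-\frac2n,\qquad\delta\Bigl(\sum_{i=1}^nw_im_i\Bigr)=2\min_iw_i,\qquad\Gamma=[0,gn-1]\,m_0 .
\]
The weight of $\zeta$ is thus
\[
n(g+1)m_0=(m_0+m_1+\cdots+m_n)+(gn-1)m_0 .
\]
It is the unique point of largest total degree in $Z_{n+1}+\Gamma$. So in Theorem \ref{main}(c) one can lower neither $\kappa$, nor the index $n+1$, nor the upper bound $1$ on the coefficients.
\end{example}

The shape of $\Gamma$ is also forced, whatever the algebra $B$.

\begin{proposition}\label{shape}
Let $\kk$ be algebraically closed of characteristic different from $2$, let $C$ be projective, and let $w\notin\ell$ be a rational minimal vector. For every sufficiently divisible $j>0$ there is a double cover $C'\to C$ with the following property. The weight $jw$ is needed for the integral closure of $B$ in $\kk(C')[M]$, and the invariants computed on $C'$ satisfy
\[
\delta'=2\delta,\qquad\delta'(jw)=\kappa'-2\kappa .
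\]
In particular $\delta'(jw)/\kappa'\to1$ as $j\to\infty$.
\end{proposition}

\begin{proof}
Minimality gives $\delta(w)>\delta(0)=0$. Take $j$ such that $jw\in M$ and $\D(jw)$ is integral and very ample. Choose $\psi\in K^\star$ such that $H=\dv\psi+2\D(jw)$ is effective, reduced and disjoint from all the $\dv f_i$. Let $C'$ be given by $y^2=\psi$. It is branched exactly over $H$, so the polyhedron at a point of $C'$ is the polyhedron at its image. Thus $\delta'=2\delta$, and the Hurwitz formula gives $\kappa'=2\kappa+2\delta(jw)$.

By Theorem \ref{main}, an anti-invariant element $cy\chi^m$, with $c\in K^\star$, is integral over $B$ if and only if $m\in\omega$ and $\dv c+\frac12H-\D(jw)+\D(m)\ge0$. The term $\frac12H$ can be dropped, since the other terms have integer coefficients at the points of $H$. So $y\chi^{jw}$ is integral, and there is no nonzero integral anti-invariant element of weight $m$ when $\delta(m)<\delta(jw)$. By minimality there is none of weight $jw-m_i$ for $i\le s$. Hence $jw$ is needed.
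\end{proof}

\begin{remark}\label{birational}
In \ref{sharp} and \ref{shape} the extension of $B$ is not birational, but this is easily arranged when the $m_i$ generate $M$. Choose nonzero generators $\psi_1,\psi_2$ of the function field of the curve and a new variable $t$, and adjoin $t,\psi_1t,\psi_2t$ to $B$. The new algebra has field of fractions $\Frac K[M\times\ZZ]$. Its polyhedral divisor is $(w,j)\mapsto\D(w)+jH$ for an integral divisor $H$, so $\kappa$ is unchanged. On the face $j=0$, the zonotope, the Newton region and the needed weights are also unchanged. Thus the bound is sharp for normalizations as well.
\end{remark}

\section{Syzygies of the normalization and zonotopes}

A homogeneous piece of a Koszul complex is indexed by the corners of a cube. We extend it to the whole cube, so that its exactness becomes a local question.

\begin{notation}\label{boxes}
Let $J\subset\{1,\ldots,r\}$. Let $V(\lambda)$, for $\lambda\in[0,1]^J$, be subgroups of an abelian group, or subsheaves of a sheaf, with $V(\lambda')\subset V(\lambda)$ when $\lambda'\ge\lambda$. A \emph{box} is a product $\beta=\prod_{i\in J}[a_i,b_i]\subset[0,1]^J$ with rational $a_i<b_i$. We denote by $\Kos(V,\beta)$ the total complex of the commutative cube of inclusions formed by the values of $V$ at the corners of $\beta$.

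We say that $V$ is \emph{locally exact} at a point if $\Kos(V,\beta)$ is exact for all boxes in some neighbourhood of this point. This holds if $V$ vanishes near the point. It also holds if $V$ is independent of one coordinate near the point, since the complexes are then cones of identity maps.
\end{notation}

\begin{lemma}\label{cube}
If $V$ is locally exact at every point of a box $\beta$, then $\Kos(V,\beta)$ is exact.
\end{lemma}

\begin{proof}
Cut a box in two by a hyperplane $\lambda_i=c$. Let $K_a,K_c,K_b$ be the complexes of its slices at $\lambda_i=a_i,c,b_i$. The complexes of the two halves are the cones of $K_b\to K_c$ and of $K_c\to K_a$, and the complex of the box is the cone of the composite. So it is exact if those of the halves are. By compactness, all boxes of a sufficiently fine regular subdivision of $\beta$ have exact complexes. The lemma follows.
\end{proof}

\begin{theorem}\label{syz}
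Let $Y=C$ be a regular projective curve. All weights of the Koszul homology $H_\bullet(x_1,\ldots,x_s;A)$ lie in $Z+\Gamma$ if $\kappa\ge0$, and in $Z^\circ+\ell$ if $\kappa<0$.
\end{theorem}

\begin{proof}
Let $m\in M$ lie outside the stated set. For $\lambda\in[0,1]^s$ put $w(\lambda)=m-p(\lambda)$ and, when $w(\lambda)\in\omega$,
\begin{equation}\label{G}
G(\lambda)=\D(w(\lambda))-\dv f^\lambda .
\end{equation}
By \eqref{mono}, $G$ is nonincreasing in $\lambda$. Define $\V(\lambda)=0$ if $w(\lambda)\notin\omega$, and otherwise
\[
\V(\lambda)=\OO_C(\lceil G(\lambda)-\Theta\rceil)\ \text{ if }\kappa\ge0,\qquad
\V(\lambda)=\OO_C(\lfloor G(\lambda)\rfloor)\ \text{ if }\kappa<0 .
\]
Let $V(\lambda)=H^0(C,\V(\lambda))$. By \eqref{round}, we have $V(\lambda)\chi^m=x^\lambda A_{w(\lambda)}$ for $\lambda\in\{0,1\}^s$. So $\Kos(V,[0,1]^s)$ is the piece of weight $m$ of the Koszul complex, and we must show that it is exact.

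By Lemma \ref{active}(ii), if $i\le s$ is active for $w(\lambda_0)$ at $z$, then the stalk $\V(\lambda)_z$ is independent of $\lambda_i$ in a neighbourhood of $\lambda_0$ that does not depend on $z$. If $w(\lambda_0)\in\omega\setminus\ell$, such an $i$ exists for each $z$ by Lemma \ref{active}(i). If $w(\lambda_0)\notin\omega$, then $\V$ vanishes near $\lambda_0$. Therefore
\begin{equation}\label{local}
\V\text{ is locally exact at }\lambda_0\text{ whenever }w(\lambda_0)\notin\ell .
\end{equation}

Suppose that $\kappa\ge0$. By Lemma \ref{cube}, it suffices to show that $V$ is locally exact at every $\lambda_0$. Put $w=w(\lambda_0)$, and note that $w\notin\Gamma$. If $w\notin\omega$, then $V$ vanishes near $\lambda_0$. If $w\in\omega$ is not minimal, then by Lemma \ref{minimal}(i) a single index $i\le s$ is active at all points. In this case $V$ is independent of $\lambda_i$ near $\lambda_0$. Finally, let $w$ be minimal. Then $\delta(w)>\kappa\ge0$, so $w\notin\ell$. For $\lambda$ near $\lambda_0$, the sheaf $\V(\lambda)$ is zero or has degree at least $\delta(w(\lambda))-\deg\Theta>2g-2$. So the exact complexes given by \eqref{local} consist of sheaves without higher cohomology, and they remain exact on global sections.

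Suppose that $\kappa<0$. For $\lambda\in\{0,1\}^s$ and rational $t<1$ close to $1$, we have $\V(t\lambda)=\V(\lambda)$. Indeed, $\omega$ is closed, and if $w(\lambda)\in\omega$ then $G(t\lambda)$ tends to $G(\lambda)$ from above. On $[0,t]^s$ we have $w(\lambda)\notin\ell$, because $m\notin Z^\circ+\ell$. By \eqref{local} and Lemma \ref{cube}, the complex $\Kos(\V,[0,1]^s)=\Kos(\V,[0,t]^s)$ is exact. Its terms have no higher cohomology by \eqref{round}, so we may again take global sections.
\end{proof}

Every nonzero homogeneous element of $R'=R[x_{s+1},\ldots,x_r]$ is invertible. Hence $A$ has a finite minimal graded free resolution over the polynomial ring $R'[X_1,\ldots,X_s]$, where $X_i$ acts as $x_i$. Theorem \ref{syz} bounds the weights of the generators of all its terms.

\begin{corollary}\label{reg}
Let $C$ be projective, and let $\varepsilon:M\to\ZZ$ be a nonzero linear form with $\varepsilon(m_i)\in\{0,1\}$ for all $i$. Grade $A$ and $B$ by $\varepsilon$. Put $\gamma=\lfloor\sup_\Gamma\varepsilon\rfloor$ if $\kappa\ge0$, so that $\gamma\le nq\kappa$, and put $\gamma=-1$ if $\kappa<0$. Then all local cohomology modules $H^j_{B_+}(A)$ vanish in degrees greater than $\gamma$. In particular, if all $x_i$ have degree one, the Castelnuovo--Mumford regularity of $A$ is at most $\dim A+\gamma$.
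\end{corollary}

\begin{proof}
The form $\varepsilon$ vanishes on $\ell$, and the estimate for $\gamma$ follows from Lemma \ref{minimal}(iii). Let $k$ be the number of $x_i$ of degree one. By Theorem \ref{syz}, the terms of the above resolution are generated in degrees at most $k+\gamma$. The local cohomology of the polynomial ring with respect to these $k$ variables lives in degrees at most $-k$. The result follows by splitting the resolution into short exact sequences.
\end{proof}

In Example \ref{sharp} the regularity is $n(g+1)=\dim A+\gamma$.

\section{Normal ideals and affine $\mathbb T$-varieties of complexity one}

\begin{para}\label{rees}
Let $S$ be a normal affine domain of dimension $d$, faithfully graded by a lattice of rank $d-1$. Its degree zero fractions form the function field of a regular curve $C$ with $S_0=\kk[C]$. Let $I\subset S$ be a nonzero homogeneous ideal. The Rees algebra $B=S[It]$ is of the form \ref{setup} with $n=d$, and its normalization is
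\[
A=\bigoplus_{e\ge0}\overline{I^e}\,t^e .
\]
Let $\varepsilon$ be the degree in $t$. Put $e_0=d-1$ if $C$ is affine. If $C$ is projective, put $e_0=d+\gamma$, with $\gamma$ as in Corollary \ref{reg}. Adjoining homogeneous elements of $A$ to the generators does not change $\D$, so $e_0$ depends only on $\bar I$.
\end{para}

\begin{theorem}\label{ideals}
We have $\overline{I^e}=I\,\overline{I^{e-1}}$ for all $e>e_0$. Consequently $I$ is normal if and only if $I^e$ is integrally closed for $1\le e\le e_0$.
\end{theorem}

\begin{proof}
We must show that the $B$-module $A$ is generated in degrees at most $e_0$. If $C$ is affine, this follows from Theorem \ref{main}(a), since $\varepsilon<d$ on $Z_d^\circ$. Let $C$ be projective. The fibres of the blow-up $\Proj B\to\Spec S$ have dimension at most $d-1$, so $H^j_{B_+}(A)=0$ for $j>d$. By Corollary \ref{reg}, the regularity
\[
\max\{j+e\mid H^j_{B_+}(A)_e\ne0\}
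\]
is at most $d+\gamma$. A finite graded module over a Noetherian ring generated in degree one over its degree zero part is generated in degrees at most its regularity [BS, Theorem 16.3.1].
\end{proof}

For $C$ affine this contains [La1, Corollary 5.5]. The main new case is $\kappa\ge0$. For related bounds on normal reduction numbers of surface singularities, see [OWY]. The next example shows that the exponent $e_0$ is attained.

\begin{example}
Grade $S=\kk[y_1,y_2,y_3]$ by $\deg y_1=\deg y_2=(1,0)$ and $\deg y_3=(0,1)$, so that $C=\mathbb P^1$. Put $\mathfrak n=(y_1,y_2)$. Let $b\ge2$, and let $F,G\in\kk[y_1,y_2]$ be forms of degrees $b$ and $b-1$ with $FG$ squarefree. Let $I$ be the integral closure of $(y_1F,\,y_2F,\,y_3^2G)$. We claim that $e_0=b$, that $I^e$ is integrally closed for $e<b$, and that $I^b$ is not.

We compute $\D$ from $y_1,y_2,y_3,y_1Ft,y_2Ft,y_3^2Gt$. For a weight $w=(a,j,e)$ put
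\[
i=(b+1)e-a,\qquad\alpha=\max(0,i/2),\qquad\beta=\min(e,j/2).
\]
Then $w\in\omega$ if and only if $\alpha\le\beta$, and the exponent of $y_3^2Gt$ ranges over $[\alpha,\beta]$ on $Q_w$. Hence
\[
\D(w)=a\cdot\infty-(e-\beta)\{F=0\}-\alpha\{G=0\},\qquad\delta(w)=e-i+b\beta-(b-1)\alpha .
\]
So $q_z=2$ at the $2b-1$ roots of $FG$, $q_z=1$ elsewhere, and $\kappa=b-\frac52$. If $i>0$, we can subtract from $w$ a small multiple of the weight of $y_3^2Gt$ without leaving $\omega$ or changing $\delta$. Thus minimal vectors have $i\le0$ and $\delta(w)\ge e$. It follows that $\gamma\le b-3$ and $e_0\le b$.

Let $w\in\omega$ be integral, and put $u=\lceil\alpha\rceil$ and $v=\lfloor\beta\rfloor$. By Theorem \ref{main}, the piece of bidegree $(a,j)$ of $\overline{I^e}$ consists of the products
\[
F^{e-v}G^uHy_3^j,\qquad H\in\kk[y_1,y_2]\text{ a form of degree }e-i+bv-(b-1)u .
\]
If $u\le v$, then $\deg H\ge(e-v)+(b+1)(v-u)$ because $i\le2u$. The product then lies in
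\[
(F\mathfrak n)^{e-v}\,(y_3^2G)^u\,(y_3^2\mathfrak n^{b+1})^{v-u}.
\]
This ideal is contained in $I^e$, as the case $w=(b+1,2,1)$ shows that $y_3^2\mathfrak n^{b+1}\subset I$. If $u>v$, then $\alpha=\beta=v+\frac12$ and $\deg H=e-v-b$, which is negative for $e<b$. So $I^e$ is integrally closed for $e<b$, and $I=F\mathfrak n+y_3^2(G,\mathfrak n^{b+1})$.

For $e=b$ and $i=j=1$ we find $F^bGy_3\in\overline{I^b}$. This element is not in $I^b\subset F^b\mathfrak n^b+(y_3^2)$, since $\deg G<b$. Theorem \ref{ideals} now forces $e_0=b$.
\end{example}

\section{Normalization in arbitrary complexity}

We return to the setting of \ref{setup} with $Y$ of any dimension. The formula $A=A[Y,\D]$ may now fail. For instance, $B=\kk[u,y][u\chi,y\chi]$ is normal, whereas $A[\mathbb A^2,\D]=\kk[u,y][\chi]$. One first has to blow up $Y$.

\begin{definition}
A \emph{circuit} is a primitive vector $c\in\ZZ^r\cap\ker p$ of minimal support. We say that $Y$ is \emph{adapted} if for every circuit $c$ the function $f^c=\prod f_i^{c_i}$ defines a morphism $Y\to\mathbb P^1$.
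\end{definition}

Regular curves are adapted. In general, one obtains an adapted model by normalizing the closure of the graph of the finitely many $f^c$, and every normal model above it is adapted.

\begin{lemma}\label{adapted}
Let $Y$ be adapted, $y\in Y$ and $w\in\omega$. Some vertex of $Q_w$ is optimal at all prime divisors through $y$.
\end{lemma}

\begin{proof}
Consider the linear forms $\nu_E(\lambda)=\sum\lambda_i\nu_E(f_i)$ for $E\ni y$. They are bounded below on $Q_w$, and almost all are zero. Let $\lambda$ be a vertex that minimizes their sum. Each edge leaving $\lambda$, bounded or not, is directed by a circuit $c$, and $\sum_{E\ni y}\nu_E(c)\ge0$. Since $f^c$ or $f^{-c}$ is regular at $y$, the numbers $\nu_E(c)$ are all nonnegative or all nonpositive. Hence they are all nonnegative, and $\lambda$ minimizes each $\nu_E$.
\end{proof}

Part (i) of the next theorem is, in characteristic zero, essentially the construction of [AH, Section 11]. We give a direct proof. Part (ii) is our substitute for Theorems \ref{main} and \ref{syz}.

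\begin{theorem}\label{any}
Let $Y$ be adapted.
\begin{enumerate}
\item[\rm(i)] For rational $w\in\omega$ the divisor $\D(w)$ is $\QQ$-Cartier and semiample. It is big over $\Spec R$ if $w$ is interior to $\omega$. Moreover $A=A[Y,\D]$.
\item[\rm(ii)] Let $\kk$ be algebraically closed of characteristic zero. Choose $Y$ smooth, and such that the union of the supports of the $\dv f_i$ has simple normal crossings. Fix a canonical divisor $K_Y$ and put
\[
\Omega=\bigoplus_{m\in M\cap\operatorname{int}\omega}H^0(K_Y+\lceil\D(m)\rceil)\chi^m .
\]
Then the $B$-module $\Omega$ is generated in weights belonging to $Z$, all weights of $H_\bullet(x_1,\ldots,x_r;\Omega)$ belong to $Z$, and
\[
A=\{a\in K[M]\mid a\Omega\subset\Omega\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $j>0$ such that $j\lambda$ is integral for all vertices $\lambda$ of $Q_w$. By Lemma \ref{adapted}, the divisor $j\D(w)$ is Cartier and is generated by the sections $f^{j\lambda}$. Since $Y$ is projective over $R$, the section ring of $j\D(w)$ is finite over the $R$-algebra generated by these sections. Thus every homogeneous element of $A[Y,\D]$ has a power that is integral over $B$, and $A=A[Y,\D]$.

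If $w$ is interior, $Q_w$ contains a rational point $\lambda$ with positive coordinates. Let $c$ run through a basis of $\ZZ^r\cap\ker p$. For sufficiently divisible $j$, the functions $f^{j\lambda}$ and $f^{j\lambda+c}$ are sections of $j\D(w)$. By the assumption in \ref{setup} and a count of transcendence degrees, $K$ is algebraic over the field generated by $R$ and the $f^c$. Hence $\D(w)$ is big over $\Spec R$.

(ii) Let $J\subset\{1,\ldots,r\}$ and $m\in M$ satisfy
\begin{equation}\label{avoid}
m-p(\lambda)\notin\sum_{i\notin J}\RR_{\ge0}\,m_i\qquad\text{for all }\lambda\in[0,1]^J .
\end{equation}
We claim that the Koszul complex of $(x_i)_{i\in J}$ on $\Omega$ is exact in weight $m$. With $w(\lambda)$ and $G(\lambda)$ as in \eqref{G}, put $\V(\lambda)=\OO_Y(K_Y+\lceil G(\lambda)\rceil)$ if $w(\lambda)$ is interior to $\omega$, and $\V(\lambda)=0$ otherwise. The complex in question consists of the global sections of $\Kos(\V,[0,1]^J)$.

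Fix a closed point $y$ and $\lambda_0\in[0,1]^J$. If $w(\lambda_0)\notin\omega$, then $\V$ vanishes near $\lambda_0$. Otherwise, Lemma \ref{adapted} gives a point of $Q_{w(\lambda_0)}$ that is optimal at all $E\ni y$. By \eqref{avoid} it has a positive coordinate with index $i\in J$. By Lemma \ref{active}, the stalk $\V(\lambda)_y$ is independent of $\lambda_i$ near $\lambda_0$. Lemma \ref{cube}, applied to the stalks, shows that $\Kos(\V,[0,1]^J)$ is exact.

The Kawamata--Viehweg theorem [KMM, Theorem 1-2-3] states that $H^j(K_Y+\lceil G\rceil)=0$ for $j>0$ if the $\QQ$-divisor $G$ is nef and big over $\Spec R$ and its fractional part has simple normal crossing support. By (i) it applies to all nonzero terms of our complex. This proves the claim. For $J=\{1,\ldots,r\}$ condition \eqref{avoid} means that $m\notin Z$, which gives the assertion on Koszul homology.

For generation, fix a Euclidean structure on $M_\RR$. Let $m\in M\setminus Z$, let $m'$ be the nearest point of $Z$, and put $v=m-m'$ and $J=\{i\mid(m_i,v)>0\}$. The point $m'$ maximizes $(\cdot,v)$ on $Z$, so
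\[
(m,v)>(m',v)=\sum_{i\in J}(m_i,v).
\]
Thus \eqref{avoid} holds, and $\Omega_m=\sum_{i\in J}x_i\Omega_{m-m_i}$. Let $i\in J$. In any expression $m'=p(\lambda)$ with $\lambda\in[0,1]^r$ we have $\lambda_i=1$, so $m'-m_i\in Z$. This point does not maximize $(\cdot,v)$ on $Z$, so it is not the nearest point to $m-m_i=(m'-m_i)+v$. Hence $m-m_i$ is strictly closer to $Z$ than $m$. Only finitely many lattice points lie within a given distance of $Z$, so generation follows by induction.

Finally, $\Omega$ is an $A$-submodule of $K[M]$ by superadditivity, and it is nonzero by bigness. We have just shown that it is a finite $B$-module. Hence any $a$ with $a\Omega\subset\Omega$ is integral over $B$.
\end{proof}

We end by showing that $\Omega$ cannot be replaced by $A$, and that Corollary \ref{uniform} has no analogue in complexity two.

\begin{example}
Let $K=\kk(u,y)$ and $K[M]=K[t_1^{\pm1},t_2^{\pm1}]$. For $j\ge1$, let $B$ be generated over $\kk$ by
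\[
x_1=t_1,\quad x_2=ut_1,\quad x_3=u^{2j}(y^2-1)t_1,\quad x_4=t_2,\quad x_5=yt_2 .
\]
Then $\Frac B=\Frac K[M]$. The weights do not depend on $j$, and all the $f_i$ are invertible on the fixed surface $\{uy(y^2-1)\ne0\}\subset\mathbb A^2$. The part of $\bar B$ of degree zero in $t_2$ is the integral closure of $P=\kk[x_1,x_2,x_3]$ in $K(t_1)$. The element $\zeta=u^jy\,t_1^j$ satisfies
\[
\zeta^2=x_1^{2j-1}x_3+x_2^{2j},
\]
and the right-hand side is squarefree. So this integral closure is $P\oplus P\zeta$, and the weight $(j,0)$ is needed to generate $\bar B$. Hence no bound can depend only on the $m_i$ and on an open surface on which the $f_i$ are invertible.
\end{example}

\end{document}
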